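\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\re}{\mathscr{E}}
\newcommand{\rk}{\mathscr{K}}
\newcommand{\oX}{\overline{X}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmc}{\mathrm{c}}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of an HVZ theorem]
{An Elementary Proof of the HVZ Theorem for Asymptotically Homogeneous
Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the formula of Georgescu and Nistor for the
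  essential spectrum of $N$-body Hamiltonians whose interactions have
  radial limits at infinity. It covers every self-adjoint operator
  affiliated to their algebra $\re(X)$, and it yields the formula in
  its sharp form, with no closure of the union. The point is that, on
  a thin truncated cone around a half-line, an operator of $\re(X)$ is
  close in norm to the limit of its translates along that half-line. A
  finite partition of unity then produces an inverse modulo compact
  operators. Character spaces, irreducible representations, and
  exactness of crossed products are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{}

Fix a real vector space $X\neq\{0\}$ of finite dimension. For a linear
subspace $Y\subset X$, write $\pi_Y:X\to X/Y$ for the quotient map. By
a \emph{monomial} we mean a finite product
\begin{equation}\label{eq:monomial}
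  u=(v_1\circ\pi_{Y_1})\cdots(v_m\circ\pi_{Y_m}),
\end{equation}
where the $Y_j$ are arbitrary subspaces and each $v_j:X/Y_j\to\C$ is
continuous and has uniform radial limits at infinity. The uniformly
closed linear span of the monomials is a translation invariant
$C^*$-algebra $\ce(X)$.

We identify a bounded function with the corresponding multiplication
operator on $L^2(X)$, we set $(T_xf)(y):=f(y-x)$, and we write
$C_kf:=k*f$. The crossed product $\re(X):=\ce(X)\rtimes X$, in its
standard realization on $L^2(X)$, is the $C^*$-algebra
\begin{equation}\label{eq:span}
  \re(X)=\text{norm closed linear span of }
  \{\,C_k u \mid k\in\cc_\rmc(X),\ u\in\ce(X)\,\}.
\end{equation}
A self-adjoint operator $H$ on $L^2(X)$ is \emph{affiliated} to
$\re(X)$ if $(H+\rmi)^{-1}\in\re(X)$. Finally, $\Sp_X$ denotes the set
of half-lines $\hat a:=\{ra\mid r>0\}$ with $a\in X\setminus\{0\}$.
Our purpose is to prove the following theorem by elementary means.

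\begin{theorem}\label{th:main}
  Let $H$ be a self-adjoint operator affiliated to $\re(X)$. For every
  $\alpha\in\Sp_X$, the limit
  $\alpha.H:=\slim_{r\to+\infty}T_{ra}^*HT_{ra}$ exists and is the
  same for all $a\in\alpha$. Moreover,
  \begin{equation}\label{eq:main}
    \sigma_\ess(H)=\bigcup_{\alpha\in\Sp_X}\sigma(\alpha.H).
  \end{equation}
  In particular, this union is closed.
\end{theorem}

With the closure of the union in \eqref{eq:main}, this is the main
theorem of Georgescu and Nistor \cite[Theorem 1.1]{GN}. The limit has
the same meaning as in their paper: $\alpha.H$ is a self-adjoint
operator in a closed subspace $\ch_\alpha\subset L^2(X)$, and
\begin{equation}\label{eq:meaning}
  \slim_{r\to+\infty}\varphi(T_{ra}^*HT_{ra})
  =\varphi(\alpha.H)\oplus0
  \quad\text{on }\ch_\alpha\oplus\ch_\alpha^\perp,
  \quad\text{for all }\varphi\in\cc_0(\R).
\end{equation}
The spectrum of $\alpha.H$ is computed in $\ch_\alpha$, so it is empty
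when $\ch_\alpha=\{0\}$. We obtain Theorem \ref{th:main} by applying
the next result to the resolvent of $H$.

\begin{theorem}\label{th:fredholm}
  Let $A\in\re(X)$. The limit
  $A_\alpha:=\slim_{r\to+\infty}T_{ra}^*AT_{ra}$ exists whenever
  $a\in\alpha\in\Sp_X$. For $\mu\in\C\setminus\{0\}$, the operator
  $A-\mu$ is Fredholm if, and only if, $A_\alpha-\mu$ is invertible
  for every $\alpha\in\Sp_X$.
\end{theorem}

\subsection{}

An example shows the idea. Take $X=\R^2$ and
$u(x)=\arctan x_1\cdot\arctan x_2$, and let $\alpha$ be the positive
$x_1$-axis. The translates of $u$ along $\alpha$ converge to
$u_\alpha(x)=\frac{\pi}{2}\arctan x_2$. Other paths that go to
infinity in the direction $\alpha$ give other limits, namely the
translates of $u_\alpha$ and the constants $\pm\pi^2/4$. In higher
dimension there is a whole hierarchy of such limits, and the proof in
\cite{GN} classifies them.

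The \emph{difference} $u-u_\alpha$, however, tends to zero along all
these paths. The same holds for every $u\in\ce(X)$, and it makes
$A-A_\alpha$ small in norm on a truncated cone around $\alpha$. An
inverse of $A_\alpha-\mu$ can therefore be corrected to an inverse of
$A-\mu$ on this cone. Finitely many cones cover a neighborhood of
infinity, and we add up the corresponding inverses. No estimate has to
be uniform in $\alpha$, which is why no closure appears in
\eqref{eq:main}.

\subsection{}

Both theorems are known, and only the proof is our contribution. The
original argument \cite{GN} determines all the characters of $\ce(X)$,
by induction on $\dim X$, and then applies the theorem of Georgescu
and Iftimovici on localizations at infinity \cite{GI}. The closure was
removed by Mougel, Nistor, and Prudhon \cite{MNP} for finite
semilattices of subspaces. Georgescu \cite{G} removed it in general,
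using the techniques of Lindner and Seidel \cite{LiS} and metric
sparsification.

The shortest earlier proof that we know, and the closest to ours, is
due to Mougel and Prudhon \cite{MP}, who also treat pseudodifferential
operators of order zero. They extend an irreducible representation of
$\re(X)$ modulo the compacts to the multiplier algebra, in which
$\cc(\Sp_X)$ is central, and obtain a direction $\alpha$ from Schur's
lemma. Next they compute the kernel of $u\mapsto u_\alpha$ by
comparing characters, with the help of \cite[Lemma 6.7]{GN}, and they
carry the result over to $\re(X)$ by exactness of the crossed product.
They conclude by the theory of exhaustive families of representations
\cite{NP}. We share with \cite{MP} the idea of localizing over $\Sp_X$
and the standard Lemma \ref{lm:compact}, and our Lemma
\ref{lm:function} is a pointwise counterpart of their computation of
the kernel. The norm estimate \eqref{eq:cone} lets us dispense with
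each of the tools just listed. Apart from the spectral theorem and
Atkinson's theorem, we need little more than Young's inequality and
the compactness of Hilbert--Schmidt operators.

The patching of local inverses by a partition of unity is Simonenko's
local principle \cite{S1}, which he applied at infinity to convolution
operators in cones \cite{S2}; see \cite{RRS} for its use together with
limit operators. The case that we need takes a few lines, and we prove
it. Conical partitions of unity are also the basis of the geometric
proofs of the classical HVZ theorem \cite[Chapter 3]{CFKS}. The easy
implication in Theorem \ref{th:fredholm} is the usual argument with
translated trial functions, as in the work of Last and Simon
\cite{LaS}, who treat Schr\"odinger operators without $C^*$-algebras.

\subsection{}

Section \ref{s:sph} proves the estimate for functions, and Section
\ref{s:loc} transfers it to operators. Theorems \ref{th:fredholm} and
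\ref{th:main} are proved in Section \ref{s:ess}. Section
\ref{s:quot} is not needed for these proofs. It recovers the two
structural results of \cite{GN}, on the quotient of $\re(X)$ by the
compact operators and on the characters of $\ce(X)$. Statements from
\cite{GN,MP} are numbered as in the arXiv versions.

\section{Spherical compactification}\label{s:sph}

Choose a Euclidean norm on $X$ and set $\oX:=X\cup\Sp_X$. The formulas
$\iota(x)=x/(1+|x|)$ and $\iota(\hat a)=a/|a|$ identify $\oX$ with the
closed unit ball, and we give it the topology of that ball. Thus a
point $x\in X$ tends to $\hat a$ when $|x|\to\infty$ and
$x/|x|\to a/|a|$. The continuous functions on $X$ with uniform radial
limits are the restrictions of the functions in $\cc(\oX)$. The same
conventions apply to each $X/Y$.

A function $\theta\in\cc(\oX)$ is uniformly continuous on the ball,
and $|\iota(x)-\iota(y)|\le 2|x-y|/(1+|y|)$ for $x,y\in X$. Hence
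\begin{equation}\label{eq:slow}
  \lim_{|y|\to\infty}\ \sup_{|x-y|\le\rho}|\theta(x)-\theta(y)|=0
  \quad\text{for every }\rho>0.
\end{equation}

\begin{lemma}\label{lm:function}
  Let $u\in\ce(X)$ and $a\in\alpha\in\Sp_X$. Then
  $u_\alpha(x):=\lim_{r\to+\infty}u(x+ra)$ exists for every $x\in X$,
  and
  \begin{equation}\label{eq:function}
    \lim_{x\to\alpha}\big(u(x)-u_\alpha(x)\big)=0 .
  \end{equation}
\end{lemma}

\begin{proof}
  Both assertions are preserved by linear combinations and, since
  $\|u_\alpha\|_\infty\le\|u\|_\infty$, by uniform limits. So let $u$
  be a monomial \eqref{eq:monomial}. Write $u=u'u''$, where $u'$ is
  the product of the factors with $\alpha\subset Y_j$ and $u''$ is the
  product of the others. Then $u'(x+ra)=u'(x)$. If
  $\alpha\not\subset Y$ and $x\to\alpha$, then
  $\pi_Y(x)/|x|\to\pi_Y(a)/|a|\neq0$, so $\pi_Y(x)$ tends to the
  half-line $\pi_Y(\alpha)$ in $\overline{X/Y}$. Therefore $u''$ has a
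  limit $c\in\C$ at $\alpha$. As $x+ra\to\alpha$ when $r\to+\infty$,
  we obtain
  \begin{equation}\label{eq:ualpha}
    u_\alpha=cu' \quad\text{and}\quad u-u_\alpha=u'(u''-c).
  \end{equation}
  The last function tends to zero at $\alpha$ because $u'$ is bounded.
\end{proof}

\section{Localizations at infinity}\label{s:loc}

For $U\subset\oX$ open, $1_U$ denotes the characteristic function of
$U\cap X$.

\begin{lemma}\label{lm:cone}
  Let $A\in\re(X)$ and $a\in\alpha\in\Sp_X$. Then
  $A_\alpha:=\slim_{r\to+\infty}T_{ra}^*AT_{ra}$ exists, and for every
  $\varepsilon>0$ there is an open neighborhood $U$ of $\alpha$ in
  $\oX$ such that
  \begin{equation}\label{eq:cone}
    \|(A-A_\alpha)1_U\|<\varepsilon .
  \end{equation}
\end{lemma}

\begin{proof}
  If $A=C_ku$, then $T_{ra}^*AT_{ra}=C_k\,u(\cdot+ra)$ tends strongly
  to $A_\alpha=C_ku_\alpha$, by dominated convergence. Moreover,
  \[
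    \|(A-A_\alpha)1_U\|\le\|k\|_{L^1}\sup_{U\cap X}|u-u_\alpha| ,
  \]
  so \eqref{eq:cone} follows from \eqref{eq:function}. For a finite
  sum $B$ of such operators, we intersect the neighborhoods. By
  \eqref{eq:span}, any $A\in\re(X)$ is a norm limit of such sums $B$.
  Since $\|T_{ra}^*(A-B)T_{ra}\|=\|A-B\|$ for all $r$, the limit
  $A_\alpha$ exists and $\|A_\alpha-B_\alpha\|\le\|A-B\|$. Hence
  $\|(A-A_\alpha)1_U\|\le\|(B-B_\alpha)1_U\|+2\|A-B\|$, and it
  suffices to choose first $B$ and then $U$.
\end{proof}

Another choice of $a\in\alpha$ only rescales $r$, so it gives the same
$A_\alpha$. The map $A\mapsto A_\alpha$ is a $*$-morphism, because
multiplication is strongly continuous on bounded sets and the adjoint
is weakly continuous.

The second lemma is well known; see, for example,
\cite[Proposition 2]{MP}.

\begin{lemma}\label{lm:compact}
  Let $A\in\re(X)$ and $\theta\in\cc(\oX)$. Then $[A,\theta]$ is
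  compact. If $\theta\in\cc_\rmc(X)$, then $A\theta$ is compact.
\end{lemma}

\begin{proof}
  By \eqref{eq:span}, and because $u$ commutes with $\theta$, we may
  take $A=C_k$. If $\theta\in\cc_\rmc(X)$, the kernel
  $k(x-y)\theta(y)$ of $C_k\theta$ is square integrable. In general,
  $[C_k,\theta]$ has the kernel $k(x-y)(\theta(y)-\theta(x))$. Its
  restriction to $|y|\le n$ is square integrable. By \eqref{eq:slow},
  the rest is bounded in modulus by $\varepsilon_n|k(x-y)|$ with
  $\varepsilon_n\to0$, so it defines an operator of norm at most
  $\varepsilon_n\|k\|_{L^1}$. Thus $[C_k,\theta]$ is a norm limit of
  Hilbert--Schmidt operators.
\end{proof}

\section{The essential spectrum}\label{s:ess}

\subsection{Bounded operators}

We write $\equiv$ for equality modulo compact operators. Recall that a
bounded operator $B$ on a Hilbert space has a bounded left inverse
exactly when $\|Bf\|\ge c\|f\|$ for some $c>0$ and all $f$.

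\begin{proof}[Proof of Theorem \ref{th:fredholm}]
  The limits exist by Lemma \ref{lm:cone}. Set $S:=A-\mu$ and
  $S_\alpha:=A_\alpha-\mu$. We shall prove that
  \begin{equation}\label{eq:left}
    LS\equiv1\text{ for some bounded }L
    \quad\Longleftrightarrow\quad
    \text{every }S_\alpha\text{ is left invertible.}
  \end{equation}
  Together with the same equivalence for $S^*=A^*-\bar\mu$, this gives
  the result, by Atkinson's theorem.

  Suppose that $LS=1+K$ with $K$ compact. For $f\in L^2(X)$ and
  $a\in\alpha$,
  \[
    \|f\|=\|T_{ra}f\|\le\|L\|\,\|T_{ra}^*ST_{ra}f\|+\|KT_{ra}f\| .
  \]
  As $r\to+\infty$, we have $T_{ra}f\to0$ weakly, so the last term
  tends to zero. Thus $\|f\|\le\|L\|\,\|S_\alpha f\|$.

  Conversely, suppose that for each $\alpha$ there is $c_\alpha>0$
  with $\|S_\alpha f\|\ge c_\alpha\|f\|$ for all $f$. Lemma
  \ref{lm:cone} gives an open set $U_\alpha\ni\alpha$ with
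  $\|(S-S_\alpha)1_{U_\alpha}\|<c_\alpha$. By the triangle inequality,
  $S_\alpha+(S-S_\alpha)1_{U_\alpha}$ still has a left inverse
  $L_\alpha$. Multiplying on the right by $\theta$, we get
  \begin{equation}\label{eq:local}
    L_\alpha S\theta=\theta
    \quad\text{for all }\theta\in\cc(\oX)
    \text{ supported in }U_\alpha .
  \end{equation}
  The compact space $\oX$ is covered by finitely many open sets
  $X,U_{\alpha_1},\dots,U_{\alpha_n}$. Let
  $\theta_0,\theta_1,\dots,\theta_n$ be a continuous partition of
  unity subordinate to this cover, so that $\theta_0\in\cc_\rmc(X)$.
  Set $L_0:=-1/\mu$ and $L_j:=L_{\alpha_j}$ for $j\ge1$. Then
  $L_jS\theta_j\equiv\theta_j$ for every $j$: for $j\ge1$ by
  \eqref{eq:local}, and for $j=0$ because $A\theta_0$ is compact.
  Since the commutators $[S,\theta_j]$ are compact as well (Lemma
  \ref{lm:compact}),
  \[
    \Big(\sum_{j=0}^nL_j\theta_j\Big)S
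    \equiv\sum_{j=0}^nL_jS\theta_j
    \equiv\sum_{j=0}^n\theta_j=1 . \qedhere
  \]
\end{proof}

\subsection{Self-adjoint operators}

It remains to pass from the resolvent to $H$.

\begin{proof}[Proof of Theorem \ref{th:main}]
  Let $R:=(H+\rmi)^{-1}\in\re(X)$. By the Stone--Weierstrass theorem,
  $\varphi(H)\in\re(X)$ for all $\varphi\in\cc_0(\R)$. By Lemma
  \ref{lm:cone}, the operators
  $\varphi(T_{ra}^*HT_{ra})=T_{ra}^*\varphi(H)T_{ra}$ tend strongly to
  $\varphi(H)_\alpha$, and $\varphi\mapsto\varphi(H)_\alpha$ is a
  $*$-morphism. The spectral theorem writes it as
  $\varphi\mapsto\int\varphi\,\mathrm{d}E$, with $E$ a projection
  valued measure on $\R$, where possibly $E(\R)\neq1$. Let
  $\ch_\alpha$ be the range of $E(\R)$ and let
  $\alpha.H:=\int t\,\mathrm{d}E(t)$, acting in $\ch_\alpha$. Then
  \eqref{eq:meaning} holds. In particular,
  $R_\alpha=(\alpha.H+\rmi)^{-1}\oplus0$.

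  Let $\lambda\in\R$ and $\mu:=(\lambda+\rmi)^{-1}\neq0$. We have
  \[
    R-\mu=-\mu(H-\lambda)R ,
  \]
  and $R$ is an isomorphism of $L^2(X)$ onto the domain of $H$. Hence
  $\lambda\notin\sigma_\ess(H)$ if, and only if, $R-\mu$ is Fredholm.
  The same identity holds for $\alpha.H$ in $\ch_\alpha$, while
  $R_\alpha-\mu=-\mu$ on $\ch_\alpha^\perp$. Hence
  $\lambda\notin\sigma(\alpha.H)$ if, and only if, $R_\alpha-\mu$ is
  invertible. Now \eqref{eq:main} follows from Theorem
  \ref{th:fredholm} with $A=R$.
\end{proof}

\section{The quotient algebra and the character space}\label{s:quot}

Let $[\alpha]$ be the line spanned by $\alpha$. We identify
$\ce(X/[\alpha])$ with the closed span of the monomials on $X$ all of
whose subspaces $Y_j$ contain $\alpha$. By \eqref{eq:ualpha}, the
morphism $u\mapsto u_\alpha$ is a projection of $\ce(X)$ onto
$\ce(X/[\alpha])$. Since $(C_ku)_\alpha=C_ku_\alpha$, the morphism
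$A\mapsto A_\alpha$ is a projection of $\re(X)$ onto
$\ce(X/[\alpha])\rtimes X$. Let $\rk(X)$ be the ideal of compact
operators. We first recover \cite[Theorem 6.18 and Corollary
6.20]{GN}.

\begin{corollary}\label{co:quotient}
  The morphism $A\mapsto(A_\alpha)_{\alpha\in\Sp_X}$ has kernel
  $\rk(X)$. It thus embeds $\re(X)/\rk(X)$ in
  $\prod_{\alpha\in\Sp_X}\ce(X/[\alpha])\rtimes X$.
\end{corollary}

\begin{proof}
  If $A$ is compact, then $A_\alpha=0$, because $T_{ra}\to0$ weakly.
  If all the $A_\alpha$ vanish, then so do all the $(A^*A)_\alpha$,
  and Theorem \ref{th:fredholm} gives
  $\sigma_\ess(A^*A)\subset\{0\}$. So $A^*A$ is compact, and hence $A$
  is compact.
\end{proof}

Iterating the next statement gives the list of characters in
\cite[Theorem 6.14]{GN}.

\begin{corollary}\label{co:characters}
  The characters of $\ce(X)$ are, without repetition, the evaluations
  at the points of $X$ and the maps $u\mapsto\chi'(u_\alpha)$, where
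  $\alpha\in\Sp_X$ and $\chi'$ is a character of $\ce(X/[\alpha])$.
\end{corollary}

\begin{proof}
  A character $\chi$ of $\ce(X)$ restricts on $\cc(\oX)$ to the
  evaluation at a unique point $\xi\in\oX$. Suppose that $w\in\ce(X)$
  tends to zero at $\xi$. If $\theta\in\cc(\oX)$ and
  $0\le\theta\le\theta(\xi)=1$, then
  $|\chi(w)|=|\chi(\theta w)|\le\|\theta w\|_\infty$. Shrinking the
  support of $\theta$, we get $\chi(w)=0$. If $\xi\in X$, we take
  $w=u-u(\xi)$ and obtain $\chi(u)=u(\xi)$. If $\xi=\alpha\in\Sp_X$,
  we take $w=u-u_\alpha$ and obtain $\chi(u)=\chi'(u_\alpha)$, where
  $\chi'$ is the restriction of $\chi$ to $\ce(X/[\alpha])$.
  Conversely, each map in the list is a character. Its restriction to
  $\cc(\oX)$ determines the point of $X$ or the half-line $\alpha$,
  and in the second case its restriction to $\ce(X/[\alpha])$
  determines $\chi'$.
\end{proof}

\end{document}
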